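\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\R}{\mathcal R}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\supp}{\operatorname{s}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Contractively decomposable projections]{A short proof of the structure theorems for contractively decomposable projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Boffy identifies the range of a contractively decomposable projection on $L^p(\M)$, for $\M$ $\sigma$-finite and $1<p<\infty$, with a corner $eL^p(\N)(1-e)$, up to complete isometry. We give a short proof, based on the equality case of H\"older's inequality and on Kadison's inequality. It does not use complete positivity. As a result, every contractively 1-pseudo decomposable projection on $L^p(\M)$ is contractively decomposable, and Boffy's description of the ranges in Schatten spaces follows without the Arazy--Friedman classification.
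\end{abstract}

\maketitle
{\it Keywords: Contractive projections, decomposable maps, noncommutative $L^p$-spaces, ternary rings of operators.}

\section{Introduction}

A basic problem in the isometric theory of a Banach space is to identify the ranges of its contractive projections. In a commutative $L^p$-space, these ranges are again $L^p$-spaces \cite{Ando}. In Schatten spaces the list is longer. It was determined by Arazy and Friedman \cite{AF}, and Le Merdy, Ricard and Roydor \cite{LRR} extracted the completely contractive case from it. For general von Neumann algebras, Arhancet and Raynaud \cite{AR} treated the 2-positive contractive projections, and Arhancet \cite{A1} began the study of the contractively decomposable ones. Boffy \cite{B} then proved that the ranges of the latter are corners of noncommutative $L^p$-spaces. A converse for $p\neq2$ is given in \cite{A2}.

This paper gives a simpler proof of both main theorems of \cite{B}. We state the definitions, which come from \cite{JR}, \cite{A1} and \cite{B}, in a form that covers both. Throughout, $1<p<\infty$, $\R$ is a $\sigma$-finite von Neumann algebra, $r_1,r_2\in\R$ are projections with $r_1+r_2=1$, and
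\[L_{ij}:=r_iL^p(\R)r_j.\]

\begin{definition}\label{def}
Let $T:L_{12}\to L_{12}$ be a bounded linear map, and put $T^\circ(y):=T(y^*)^*$ for $y\in L_{21}$. We call $T$ contractively decomposable (resp.\ contractively 1-pseudo decomposable) if there are linear contractions $v_i:L_{ii}\to L_{ii}$ for which
\begin{equation}\label{Phi}
\Phi:\begin{bmatrix}y_{11}&y_{12}\\ y_{21}&y_{22}\end{bmatrix}\longmapsto
\begin{bmatrix}v_1(y_{11})&T(y_{12})\\ T^\circ(y_{21})&v_2(y_{22})\end{bmatrix}
\end{equation}
is completely positive (resp.\ positive) on $L^p(\R)$.
\end{definition}

Taking $\R=M_2(\M)$ gives these notions for maps on $L_{12}=L^p(\M)$. Taking $\R=B(H\oplus K)$ gives them for maps on $L_{12}=S^p(K,H)$. One usually asks only that the infimum of $\max\{\|v_1\|,\|v_2\|\}$ be at most $1$. This is equivalent, because the balls of $B(L_{ii})$ are compact in the weak operator topology and the positive cones are weakly closed.

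Our first statement contains \cite[Theorem 1.3]{B}.

\begin{theorem}\label{main1}
Let $\M$ be a $\sigma$-finite von Neumann algebra. Let $P$ be a projection on $L^p(\M)$ which is contractively decomposable, or merely contractively 1-pseudo decomposable. Then there are a $\sigma$-finite von Neumann algebra $\N$, a normal faithful positive functional $\psi$ on $\N$ and a projection $e\in\N$ such that $\Ran(P)$ is completely isometrically isomorphic to $eL^p(\N,\psi)(1-e)$. In either case, $P$ is contractively decomposable.
\end{theorem}

The last assertion is obtained in \cite{B} when $\Phi$ is 2-positive, and also for Schatten spaces. We have not found the general case in the literature.

The second statement is \cite[Theorem 1.4]{B}. As in that paper, the Hilbert spaces are separable. We write $S^p_{I,J}:=S^p(\ell^2_J,\ell^2_I)$.

\begin{theorem}\label{main2}
For a subspace $X$ of $S^p(K,H)$, the following are equivalent.
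\begin{enumerate}
\item $X$ is the range of a contractively 1-pseudo decomposable projection.
\item $X$ is the range of a contractively decomposable projection.
\item There are index sets $I_\alpha,J_\alpha$, Hilbert spaces $K_\alpha$, positive injective operators $a_\alpha\in S^p(K_\alpha)$, and isometries $U:\bigoplus_\alpha\ell^2_{J_\alpha}(K_\alpha)\to K$ and $V:\bigoplus_\alpha\ell^2_{I_\alpha}(K_\alpha)\to H$ such that
\[X=V\Big(\bigoplus^p_\alpha S^p_{I_\alpha,J_\alpha}\otimes a_\alpha\Big)U^*.\]
\end{enumerate}
\end{theorem}

The method of \cite{B} is to describe the whole map $\Phi$. The ergodic and support arguments of \cite{A1} first turn $\Phi$ into a projection. This projection is shown to be contractive, using the extension theorem of \cite{HJX}, and its range is then described by the results of \cite{AR}. For Theorem \ref{main2}, one further classifies the positive contractive projections on $S^p$, starting from \cite{AF}, and examines five families of ranges.

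We leave $\Phi$ as it is, and never need it to be idempotent or contractive. Two observations replace the steps above. First, equality in H\"older's inequality forces $\Phi$ to fix $|x|$ and $|x^*|$ for every $x\in\Ran(P)$. This provides a density through which $P$ lifts to a projection $W$ on a von Neumann algebra. Second, for an off-diagonal element $b$, the two terms of $(b+b^*)^2=bb^*+b^*b$ lie in different corners and can be separated. Kadison's inequality then shows both that $\Ran(W)$ is closed under $(x,y,z)\mapsto xy^*z$ and that it is invariant under the modular group. We take for $\N$ its linking algebra.

Several ingredients are borrowed. The lifting goes back to \cite{JRX}. Its use for projections, with a norming functional supplying an invariant state, comes from \cite{AR} and \cite{A1}. The positive matrix in the proof of Lemma \ref{moduli} is standard and appears in \cite{A1}. Obtaining a Jordan algebra from Kadison's inequality is classical, see \cite{ES}. Lemma \ref{modular} adapts Takesaki's argument for conditional expectations \cite{Ta}. Ternary rings were brought into this problem in \cite{A1}. Densities built from elements of the range, and the comparison of a left and a right inner product, are used in \cite{A3} for finite-rank 2-contractive projections on tracial $L^p$-spaces. The final passage to a corner is as in \cite{B}.

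\medskip
\textbf{Structure of the paper}
\begin{itemize}
\item \textbf{Section 2} states the standard facts that we use.
\item \textbf{Section 3} proves Theorem \ref{main1}.
\item \textbf{Section 4} deduces Theorem \ref{main2}.
\end{itemize}

\section{Preliminaries on Haagerup $L^p$-spaces}

Our references are \cite{Te} and \cite{HJX}. Matrix norms and matrix orders on $L^p(\R)$ are those of the spaces $L^p(M_n(\R))$. The dual of $L^p(\R)$ is $L^q(\R)$, where $\frac1p+\frac1q=1$, under the pairing $\Tr(xy)$. This pairing is nonnegative on pairs of positive elements. Both spaces are strictly convex, so for $0\ne h\in L^p(\R)_+$ we have:
\begin{itemize}
\item[(H1)] $h$ is the only $y\in L^p(\R)$ with $\|y\|_p\le\|h\|_p$ and $\Tr(h^{p-1}y)=\|h\|_p^p$;
\item[(H2)] $\Tr(h^{p-1}\,\cdot\,)$ is the only functional on $L^p(\R)$ of norm at most $\|h\|_p^{p-1}$ which takes the value $\|h\|_p^p$ at $h$.
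\end{itemize}

Given $0\neq d\in L^p(\R)_+$, with support $s:=\supp(d)$, we use the notation
\begin{equation}\label{notation}
\A:=s\R s,\qquad \psi(a):=\Tr(d^pa),\qquad \theta(a):=d^{1/2}ad^{1/2}\qquad(a\in\A).
\end{equation}
The positive functional $\psi$ is normal and faithful on $\A$. Its modular group is denoted by $\sigma^\psi$. The following lemma is well known.

\begin{lemma}\label{theta}
The map $\theta:\A\to sL^p(\R)s$ is injective and weak$^*$-to-weak continuous, and has dense range. It maps the order interval $[0,s]$ onto $[0,d]$.
\end{lemma}

\begin{proof}
If $z$ is a measurable operator with $d^{1/2}zd^{1/2}=0$, then $szs=0$. This fact and the identity $\Tr(\theta(a)z)=\Tr(a\,d^{1/2}zd^{1/2})$, for $z\in L^q(\R)$, give the first sentence.

Clearly $\theta([0,s])\subset[0,d]$. If $0\le y\le d$, there is a unique contraction $c$ in the crossed product defining $L^p(\R)$ such that $y^{1/2}=cd^{1/2}$ and $c=cs$. The dual action multiplies $y^{1/2}$ and $d^{1/2}$ by the same scalar, so it fixes $c$. Hence $c\in\R$ and $y=\theta(c^*c)$.
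\end{proof}

We also need the usual inclusion of the $L^p$-space of a subalgebra. Part (a) below is Takesaki's theorem \cite{Ta}. For (b) and (c), see \cite[Section 2]{JX} and \cite[Example 5.8]{HJX}.

\begin{proposition}\label{subalgebra}
Let $\N\subset\A$ be a von Neumann subalgebra with unit $s$, globally invariant under $\sigma^\psi$. Then there exist
\begin{itemize}
\item[(a)] a normal conditional expectation $E$ of $\A$ onto $\N$ with $\psi\circ E=\psi$;
\item[(b)] an $\N$-bimodular complete isometry $\iota$ of $L^p(\N,\psi|_\N)$ onto $\overline{\theta(\N)}$;
\item[(c)] an $\N$-bimodular, completely positive, contractive projection $E_p$ of $sL^p(\R)s$ onto $\overline{\theta(\N)}$.
\end{itemize}
\end{proposition}

Here $sL^p(\R)s$ is identified in the canonical way with $L^p(\A,\psi)$, so that $d^p$ is the density of $\psi$. The map $\iota$ comes from the inclusion $\N\rtimes_{\sigma^\psi}\mathbb R\subset\A\rtimes_{\sigma^\psi}\mathbb R$. The matricial assertions are the scalar ones applied to $M_n(\N)\subset M_n(\A)$.

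Finally, Kadison's inequality \cite{K} says that a unital positive map $Q$ on a $C^*$-algebra satisfies $Q(a)^2\le Q(a^2)$ for every selfadjoint $a$.

\section{Decomposable projections in noncommutative $L^p$-spaces}

\subsection{Two lemmas on projections}

\begin{lemma}\label{moduli}
Let $T$ be contractively 1-pseudo decomposable, with $\Phi$ as in Definition \ref{def}. Then $T$ is contractive. If $T(x)=x$, then $\Phi$ fixes $|x|$ and $|x^*|$.
\end{lemma}

\begin{proof}
Let $x\in L_{12}$. Put $a:=v_1(|x^*|)$, $b:=v_2(|x|)$ and $y:=T(x)$. Let $y=u|y|$ be the polar decomposition, so that $u\in r_1\R r_2$. Since $|x+x^*|=|x^*|+|x|$, the element $|x^*|+|x|+x+x^*$ is positive. Hence so is its image $a+b+y+y^*$ under $\Phi$, and
\[0\le(r_2-u)^*(a+b+y+y^*)(r_2-u)=u^*au+b-2|y|.\]
Pairing with $|y|^{p-1}$ gives
\[2\|y\|_p^p\le\Tr(|y|^{p-1}u^*au)+\Tr(|y|^{p-1}b).\]
Each term on the right is at most $\|y\|_p^{p-1}\|x\|_p$, so $\|y\|_p\le\|x\|_p$. If $y=x\neq0$, both terms must equal $\|x\|_p^p$, and (H1) gives $b=|x|$. Exchanging $r_1$ with $r_2$, and $(T,x)$ with $(T^\circ,x^*)$, gives $a=|x^*|$.
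\end{proof}

\begin{lemma}\label{modular}
Let $\psi$ be a normal faithful positive functional on a von Neumann algebra $\A$. Let $W:\A\to\A$ be a linear idempotent such that, for all $a\in\A$,
\[\psi(W(a)^*W(a))\le\psi(a^*a)\quad\text{and}\quad\psi(W(a)W(a)^*)\le\psi(aa^*).\]
Then $W$ commutes with $\sigma^\psi$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the GNS vector of $\psi$ and $\Delta$ its modular operator. The subspaces $\A\Omega$ and $\Delta^{1/2}\A\Omega$ are dense, and $\|\Delta^{1/2}a\Omega\|^2=\psi(aa^*)$. So the formulas
\[\pi(a\Omega):=W(a)\Omega,\qquad \pi'(\Delta^{1/2}a\Omega):=\Delta^{1/2}W(a)\Omega\]
define two contractive idempotents, that is, two orthogonal projections. Since $\A\Omega$ is a core for $\Delta^{1/2}$, we have $\pi'\Delta^{1/2}\subset\Delta^{1/2}\pi$. Taking adjoints gives $\pi\Delta^{1/2}\subset\Delta^{1/2}\pi'$. Therefore $\pi\Delta\subset\Delta\pi$, and $\pi$ commutes with every $\Delta^{it}$. As $\Delta^{it}a\Omega=\sigma_t^\psi(a)\Omega$, the result follows.
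\end{proof}

\subsection{Description of the range}

We call $(d,\N)$ an \emph{admissible pair} if $0\ne d\in L^p(\R)_+$ commutes with $r_1$ and, in the notation (\ref{notation}), $\N$ is a $\sigma^\psi$-invariant von Neumann subalgebra of $\A$ containing
\[e:=r_1s\quad\text{and}\quad f:=r_2s.\]

\begin{proposition}\label{key}
Let $P\neq0$ be a contractively 1-pseudo decomposable projection on $L_{12}$. Then $\Ran(P)=\overline{\theta(e\N f)}$ for some admissible pair $(d,\N)$.
\end{proposition}

\begin{proof}
Put $X:=\Ran(P)$, and let $\Phi$ be a positive map as in Definition \ref{def}, with $T=P$.

\smallskip
\emph{Step 1: the density.} In a $\sigma$-finite algebra, any supremum of projections is the supremum of a countable subfamily. So there is a sequence $(x_n)$ in the unit ball of $X$ such that the supports $e$ and $f$ of
\[h:=\sum_n2^{-n}|x_n^*|\in L_{11}\quad\text{and}\quad k:=\sum_n2^{-n}|x_n|\in L_{22}\]
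satisfy $X\subset eL^p(\R)f$. Put $d:=h+k$ and use the notation (\ref{notation}). Then $d$ commutes with $r_1$, $e=r_1s$ and $f=r_2s$. By Lemma \ref{moduli}, $v_1(h)=h$ and $v_2(k)=k$.

By (H2), the functional $y\mapsto\Tr(h^{p-1}v_1(r_1yr_1))$ equals $\Tr(h^{p-1}\,\cdot\,)$. Adding the same identity for $k$, we get
\begin{equation}\label{invariance}
\Tr(d^{p-1}\Phi(y))=\Tr(d^{p-1}y),\qquad y\in L^p(\R).
\end{equation}

\smallskip
\emph{Step 2: the lifting.} The positive map $\Phi$ fixes $d$, so it maps $[0,d]$ into itself. By Lemma \ref{theta},
\[Q:=\theta^{-1}\Phi\theta\]
is a well-defined unital positive map on $\A$. Taking $y=\theta(a)$ in (\ref{invariance}) gives $\psi\circ Q=\psi$. Both $\theta$ and $\Phi$ commute with the compressions $y\mapsto r_iyr_j$, hence so does $Q$.

Put $W(a):=Q(eaf)\in e\A f$. Since $\theta(W(a))=P(e\theta(a)f)$, the map $W$ is an idempotent with range
\[Z:=\{a\in e\A f:\ Q(a)=a\}=\theta^{-1}(X).\]
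By Lemma \ref{theta}, $Z$ is weak$^*$ closed, and $\theta(Z)=P(e\theta(\A)f)$ is dense in $P(eL^p(\R)f)=X$.

\smallskip
\emph{Step 3: the algebra.} Let $F$ be the space of fixed points of $Q$. It is stable under adjoints and under the four compressions. If $a=a^*\in F$, then $Q(a^2)-a^2$ is positive by Kadison's inequality and is annihilated by $\psi$, so $a^2\in F$. By polarization, $ab+ba\in F$ for all $a,b\in F$. Now let $x,y,z\in Z$. Since $zx=0$, we obtain in turn
\[xy^*=e(xy^*+y^*x)e\in F,\qquad xy^*z=(xy^*)z+z(xy^*)\in F.\]
Thus $ZZ^*Z\subset Z$. Consequently the linear span of $e$, $f$, $Z$, $Z^*$, $ZZ^*$ and $Z^*Z$ is a $*$-algebra whose $(1,2)$ corner is $Z$. Let $\N$ be its weak$^*$ closure. Since $Z$ is weak$^*$ closed, $e\N f=Z$, and so $X=\overline{\theta(e\N f)}$.

\smallskip
\emph{Step 4: modular invariance.} Let $a\in\A$ and $b:=eaf$. Kadison's inequality for $b+b^*$ reads
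\[W(a)W(a)^*+W(a)^*W(a)\le Q(bb^*)+Q(b^*b).\]
Compressing by $f$ gives $W(a)^*W(a)\le Q(b^*b)$. The projections $e$ and $f$ commute with $d$, so they lie in the centralizer of $\psi$. Hence
\[\psi(W(a)^*W(a))\le\psi(b^*b)\le\psi(fa^*af)\le\psi(a^*a).\]
Compressing by $e$ gives $\psi(W(a)W(a)^*)\le\psi(aa^*)$ in the same way. By Lemma \ref{modular}, the group $\sigma^\psi$ preserves $Z$. It fixes $e$ and $f$, so it preserves $\N$.
\end{proof}

\begin{lemma}\label{corner}
If $(d,\N)$ is admissible, then $X:=\overline{\theta(e\N f)}$ is completely isometrically isomorphic to $eL^p(\N,\psi|_\N)f$. Moreover, $X$ is the range of a contractively decomposable projection on $L_{12}$.
\end{lemma}

\begin{proof}
We use Proposition \ref{subalgebra}. Since $d$ commutes with $e$ and $f$,
\[X=e\,\overline{\theta(\N)}\,f=\iota\big(eL^p(\N,\psi|_\N)f\big).\]
The map $y\mapsto E_p(sys)$ is a completely positive contractive projection of $L^p(\R)$ onto $\overline{\theta(\N)}$. It commutes with the four compressions because $e,f\in\N$. So it has the form (\ref{Phi}), and its $(1,2)$ entry is a projection onto $X$.
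\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
If $P=0$, take $\N=\mathbb C$ and $e=1$. Otherwise, apply Proposition \ref{key} and Lemma \ref{corner} with $\R=M_2(\M)$, whose corner $L_{12}$ is completely isometric to $L^p(\M)$. We have $f=1_\N-e$, and $\N$ is $\sigma$-finite because $\psi$ is faithful. This proves the first assertion.

Lemma \ref{corner} also gives a contractively decomposable projection $P'$ onto $\Ran(P)$. Both $P$ and $P'$ are contractive, by Lemma \ref{moduli}. In a smooth Banach space, two contractive projections with the same range coincide \cite[Theorem 6]{CS}. Hence $P=P'$.
\end{proof}

\section{Decomposable projections in Schatten spaces}

We now take $\R=B(H\oplus K)$, with $r_1$ and $r_2$ the projections onto $H$ and $K$. Then $L^p(\R)=S^p(H\oplus K)$. In (\ref{notation}) we have $\A=B(G)$, where $G:=\Ran(s)$, and $\sigma^\psi_t(a)=d^{ipt}ad^{-ipt}$. We use one more classical fact, due to Tomiyama \cite{To}: the range of a normal conditional expectation on $B(G)$ is a direct sum of type I factors.

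\begin{proof}[Proof of Theorem \ref{main2}]
We may assume that $X\ne\{0\}$. The implication $(2)\Rightarrow(1)$ is trivial.

\smallskip
$(1)\Rightarrow(3)$. Let $(d,\N)$ be given by Proposition \ref{key}, and $E$ by Proposition \ref{subalgebra}. By Tomiyama's theorem we may write, up to a unitary,
\begin{equation}\label{atomic}
G=\bigoplus_\alpha G_\alpha\otimes K_\alpha,\qquad \N=\bigoplus_\alpha B(G_\alpha)\otimes1.
\end{equation}
Let $z_\alpha$ be the projection onto $G_\alpha\otimes K_\alpha$. It is central in $\N$, so the identity $\psi=\psi\circ E$ gives $\psi(z_\alpha a)=\psi(az_\alpha)$ for all $a\in\A$. Thus $d$ commutes with $z_\alpha$.

For $c\in B(K_\alpha)$, the element $E(1\otimes c)$ is central in the factor $z_\alpha\N$. Hence it equals $\omega_\alpha(c)z_\alpha$, where $\omega_\alpha$ is a normal state. It follows that
\[\psi(b\otimes c)=\psi(b\otimes1)\,\omega_\alpha(c),\qquad b\in B(G_\alpha),\ c\in B(K_\alpha).\]
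So $z_\alpha d^p$ is a tensor product of two positive trace class operators, and
\begin{equation}\label{product}
d=\bigoplus_\alpha d_\alpha\otimes a_\alpha,\qquad d_\alpha\in S^p(G_\alpha)_+,\quad a_\alpha\in S^p(K_\alpha)_+.
\end{equation}
All these operators are injective, because $d$ is injective on $G$.

Write $e=\bigoplus_\alpha e_\alpha\otimes1$. Each $e_\alpha$ commutes with $d_\alpha$. Choosing orthonormal bases, identify $e_\alpha G_\alpha$ with $\ell^2_{I_\alpha}$ and $(1-e_\alpha)G_\alpha$ with $\ell^2_{J_\alpha}$. Let $V:eG\to H$ and $U:fG\to K$ be the inclusions. The map $\theta$ sends $(b_\alpha\otimes1)_\alpha$ to $(d_\alpha^{1/2}b_\alpha d_\alpha^{1/2}\otimes a_\alpha)_\alpha$. By Lemma \ref{theta}, $d_\alpha^{1/2}B(\ell^2_{J_\alpha},\ell^2_{I_\alpha})d_\alpha^{1/2}$ is dense in $S^p_{I_\alpha,J_\alpha}$. Therefore
\begin{equation}\label{range}
\overline{\theta(e\N f)}=V\Big(\bigoplus^p_\alpha S^p_{I_\alpha,J_\alpha}\otimes a_\alpha\Big)U^*,
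\end{equation}
which is (3).

\smallskip
$(3)\Rightarrow(2)$. Discard the zero summands. By separability, all the index sets are then countable. Put $G_\alpha:=\ell^2_{I_\alpha}\oplus\ell^2_{J_\alpha}$, define $G$ and $\N$ by (\ref{atomic}), and embed $G$ in $H\oplus K$ by $V\oplus U$. Choose positive injective diagonal operators $d_\alpha$ on $G_\alpha$ with $\sum_\alpha\|d_\alpha\|_p^p\|a_\alpha\|_p^p<\infty$, and define $d$ by (\ref{product}). Then $d$ commutes with $r_1$, the algebra $\N$ contains $e$ and $f$, and the unitaries $d^{it}$ of $G$ normalize $\N$. So $(d,\N)$ is admissible. Formula (\ref{range}) holds as before, and Lemma \ref{corner} gives (2).
\end{proof}

\end{document}
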